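\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\hnv}{h^{\rm nv}}

\begin{document}

\title{Mixing Sets and Naive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of the theorem of Li and Rong that actions of countably infinite groups with positive naive entropy are Li-Yorke chaotic. Maximizing a weighted covering number produces a compact set which is mixing along a sequence of group elements. The same set shows that such actions are untame. No lemma of Sauer-Shelah type is used.
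\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Consider a continuous action $\Gamma\curvearrowright X$ of a countably infinite group on a compact metrizable space, with a compatible metric $\rho$. Given a finite open cover $\cU$ of $X$ and a nonempty finite set $F\subseteq \Gamma$, write $\cU^F$ for the join of the covers $s^{-1}\cU$ with $s\in F$, and $N(\cU^F)$ for the size of its smallest subcover. Following Burton \cite{Burton}, put
$$\hnv(\Gamma,\cU)=\inf_F\frac{\log N(\cU^F)}{|F|}, \qquad \hnv(\Gamma\curvearrowright X)=\sup_{\cU}\hnv(\Gamma,\cU).$$
The second quantity is the {\it naive entropy} of the action. For amenable groups it is the usual topological entropy \cite{DFR}.

The action is {\it Li-Yorke chaotic} if $X$ has an uncountable subset in which all pairs of distinct points $x,y$ satisfy
$$\liminf_{\Gamma\ni s\to\infty}\rho(sx,sy)=0<\limsup_{\Gamma\ni s\to\infty}\rho(sx,sy).$$
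That positive entropy forces this behavior is due to Blanchard, Glasner, Kolyada and Maass for a single map \cite{BGKM}, and to Kerr and Li for amenable and sofic groups \cite{KL07, KL13}; see \cite{GL} for a survey. Our aim is a simpler proof of the version for all groups, which is due to Li and Rong \cite[Theorem 1.1]{LR}.

\begin{theorem} \label{T-Li Yorke}
Let a countably infinite group $\Gamma$ act continuously on a compact metrizable space $X$. If $\hnv(\Gamma\curvearrowright X)>0$, then the action is Li-Yorke chaotic.
\end{theorem}

A {\it distal} action, meaning one with $\inf_{s\in\Gamma}\rho(sx,sy)>0$ whenever $x\neq y$, is not Li-Yorke chaotic. Moreover, for each invariant Borel probability measure $\mu$, the naive entropy $\hnv_\mu=\sup_\cP\inf_F H_\mu(\cP^F)/|F|$, with $\cP$ running over finite Borel partitions, is at most $\hnv(\Gamma\curvearrowright X)$ \cite[Theorem 1.3]{Burton}. As in \cite{LR}, this gives the answer to \cite[Question 8]{Bowen}.

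\begin{corollary} \label{C-distal}
If $\Gamma\curvearrowright X$ is distal, then $\hnv(\Gamma\curvearrowright X)=0$, and $\hnv_\mu=0$ for every invariant Borel probability measure $\mu$.
\end{corollary}

For a real-valued $f\in C(X)$ and $s\in\Gamma$, let $sf$ be the function $x\mapsto f(s^{-1}x)$. The action is {\it untame} if, for some $f$ and some infinite $H\subseteq\Gamma$, the family $(sf)_{s\in H}$ is equivalent in the supremum norm to the standard basis of $\ell^1(H)$. Our argument also yields \cite[Theorem 1.3]{LR}.

\begin{theorem} \label{T-tame}
If $\hnv(\Gamma\curvearrowright X)>0$, then the action is untame.
\end{theorem}

The proof in \cite{LR} first converts entropy into independence by the combinatorial lemma \cite[Lemma 3.3]{KL07}. It then builds finite families of tuples of sets by an induction with six conditions, shrinking the sets at each stage by means of the Karpovsky-Milman theorem \cite{KM}. Untameness is obtained separately, by adapting \cite[Theorem 7.1]{KL13}.

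Here independence density and both combinatorial results are dispensed with. We choose a set $V\subseteq X$ maximizing its covering number times a penalty for each basic open set that a translate of $V$ meets. This one choice makes $V$ behave well at all scales at once. The pigeonhole principle and a Hausdorff limit then give a closed set which is mixing along a sequence, and both theorems follow quickly. Their proofs quote nothing beyond the compactness of the space of nonempty closed subsets of $X$.

Mixing along a sequence is a form of the weak mixing of sets introduced by Blanchard and Huang \cite{BH}. They found weakly mixing sets for maps of positive entropy, and Wang and Zhang did so for amenable groups \cite{WZ}. The Cantor set of \cite[Theorem 3.4]{LR} is also weakly mixing, so what is new here is the direct route to such a set. The passage from mixing to chaos and independence is standard \cite{Mycielski, XY, WZ, LOZ}, and is included for completeness. For sofic entropy, Liu recently derived chaos along every injective sequence from relative mixing of measures, and showed that for naive entropy the sequence cannot be prescribed \cite{Liu}.

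Our two counting steps also have precedents. The extremal choice is akin to the extraction of spread subfamilies in extremal set theory \cite{ALWZ, KZ}, and the way we split $V$ in two resembles the halving argument of \cite{AHHM}. Pigeonholing among disjoint translates appears in \cite[Lemma 8.2]{KL13} and \cite[Lemma 3.2]{LR}, and Lipham combines nested translates with a Hausdorff limit in his work on continua \cite{Lipham}.

Section~\ref{S-mixing} constructs the mixing set. Section~\ref{S-chaos} deduces Theorem~\ref{T-Li Yorke}, and Section~\ref{S-tame} deduces Theorem~\ref{T-tame}.

From now on the action and the metric are fixed, as is a countable base $B_1,B_2,\dots$ of open subsets of $X$. We put $[n]=\{1,\dots,n\}$, and for $V\subseteq X$ and $k\in\Nb$ we put
$$I_k(V)=\{i\in[k]: V\cap B_i\neq\emptyset\}.$$

\section{Positive Naive Entropy and Mixing Sets} \label{S-mixing}

The goal of this section is Theorem~\ref{T-mixing}, which obtains sets of the following kind from positive naive entropy.

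\begin{definition} \label{D-mixing}
A closed set $K\subseteq X$ is {\it mixing along} a sequence $(g_k)$ in $\Gamma$ if, for any open sets $U,B\subseteq X$ meeting $K$, one has $K\cap U\cap g_k^{-1}B\neq\emptyset$ for all sufficiently large $k$.
\end{definition}

Fix a finite open cover $\cU$ with $\hnv(\Gamma,\cU)=2c>0$, so that $|\cU|\ge2$. For each $k\in \Nb$ put $w_k=2^{-k}c$, and choose $r_k\in\Nb$ with
$$e^{-r_kw_k}+e^{-w_k}<1.$$
The point of the first lemma is that its bound $r_k$ depends on neither $F$ nor $n$.

\begin{lemma} \label{L-extremal}
For any nonempty finite $F\subseteq\Gamma$ and any $n\in\Nb$ there is a set $V\subseteq X$ with the following properties:
\begin{enumerate}
\item the set $J$ of those $t\in F$ for which $tV$ lies in no member of $\cU$ satisfies $|J|\ge c|F|/\log|\cU|$,
\item for each $k\in[n]$, $t\in F$ and $i\in I_k(tV)$, fewer than $r_k$ elements $s\in F$ satisfy
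$$I_k\big(s(V\cap t^{-1}B_i)\big)\neq I_k(sV).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $W\subseteq X$, let $N_F(W)$ be the least number of members of $\cU^F$ needed to cover $W$, and let
$$\Psi(W)=\sum_{s\in F}\ \sum_{j\in I_n(sW)}w_j\ \in\ [0,c|F|].$$
Both functions take finitely many values, so some $V\subseteq X$ maximizes $N_F(V)e^{-\Psi(V)}$. That is,
\begin{equation} \label{E-max}
N_F(W)\le e^{\Psi(W)-\Psi(V)}N_F(V)\quad\mbox{for all } W\subseteq X.
\end{equation}

(1). Since $N_F(X)\ge e^{2c|F|}$, taking $W=X$ gives $N_F(V)\ge e^{c|F|}$. On the other hand $N_F(V)\le|\cU|^{|J|}$, because for each $t\in F\setminus J$ a single member of $t^{-1}\cU$ covers $V$.

(2). Suppose that there are at least $r_k$ such elements $s$. Split $V$ into $V'=V\cap t^{-1}B_i$ and $V''=V\setminus t^{-1}B_i$. Passing from $V$ to a subset can only delete terms from the sum defining $\Psi$. Passing to $V'$ deletes at least $r_k$ terms with $j\le k$, and passing to $V''$ deletes the term with $(s,j)=(t,i)$. Each of these terms is at least $w_k$. Hence \eqref{E-max} gives the contradiction
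\[N_F(V)\le N_F(V')+N_F(V'')\le(e^{-r_kw_k}+e^{-w_k})N_F(V)<N_F(V).\qedhere\]
\end{proof}

Next we translate $V$ so that it mixes with itself, at times which stay in finite sets independent of $n$.

\begin{lemma} \label{L-return}
There are finite sets $D_1,D_2,\ldots\subseteq\Gamma$ with the following property. For every $n\in\Nb$ there are a set $V_n\subseteq X$, lying in no member of $\cU$, and elements $g_{n,k}\in D_k$ for $k\in[n]$, such that
$$V_n\cap B_i\cap g_{n,k}^{-1}B_j\neq\emptyset\quad\mbox{for all } i,j\in I_k(V_n).$$
\end{lemma}
\begin{proof}
As $\Gamma$ is infinite, every finite subset has arbitrarily many pairwise disjoint right translates. So we can choose nonempty finite sets $F_1,F_2,\ldots\subseteq\Gamma$, each a disjoint union of right translates of the previous one, growing so fast that
\begin{equation} \label{E-growth}
\sum_{k=1}^\infty\frac{k2^kr_k}{|F_k|}<\frac{c}{\log|\cU|}.
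\end{equation}
Put $D_k=F_kF_k^{-1}$. Given $n$, take $V$ and $J$ from Lemma~\ref{L-extremal} for $F=F_n$.

For each $k\in[n]$, partition $F$ into right translates of $F_k$, and subdivide each translate according to the value of $s\mapsto I_k(sV)$. Call the resulting pieces {\it $k$-classes}. There are at most $2^k|F|/|F_k|$ of them, so those of size at most $kr_k$ contain at most $k2^kr_k|F|/|F_k|$ elements in all. By \eqref{E-growth} and Lemma~\ref{L-extremal}(1), there is a $t\in J$ whose $k$-class has more than $kr_k$ elements for every $k\in[n]$. Put $V_n=tV$. Since $t\in J$, this set lies in no member of $\cU$.

Let $k\in[n]$. As $i$ runs over $I_k(tV)$, Lemma~\ref{L-extremal}(2) excludes at most $kr_k$ elements $s$ in total. Thus some $s$ in the $k$-class of $t$ satisfies
$$I_k\big(s(V\cap t^{-1}B_i)\big)=I_k(sV)=I_k(tV)\quad\mbox{for all } i\in I_k(tV).$$
Put $g_{n,k}=st^{-1}$, which is in $D_k$ because $s$ and $t$ lie in the same right translate of $F_k$. Then $g_{n,k}(V_n\cap B_i)=s(V\cap t^{-1}B_i)$ meets $B_j$ for all $i,j\in I_k(V_n)$.
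\end{proof}

\begin{theorem} \label{T-mixing}
If $\hnv(\Gamma,\cU)>0$, then some closed set $K\subseteq X$ lies in no member of $\cU$ and is mixing along a sequence in $\Gamma$. In particular, $K$ has at least two points.
\end{theorem}
\begin{proof}
Take $V_n$ and $g_{n,k}$ from Lemma~\ref{L-return}. By compactness and a diagonal argument, we may restrict $n$ to a subsequence along which $\overline{V_n}$ converges in the Hausdorff metric to a closed set $K$, and, for each $k$, the element $g_{n,k}\in D_k$ is eventually equal to some $g_k$. An open set containing $K$ contains $V_n$ for large $n$, so $K$ lies in no member of $\cU$.

Let $U$ and $B$ be open sets meeting $K$. Choose $B_i$ and $B_j$ meeting $K$ with $\overline{B_i}\subseteq U$ and $\overline{B_j}\subseteq B$, and let $k\ge\max(i,j)$. For large $n$ the set $V_n$ meets both $B_i$ and $B_j$, so there is a point $x_n\in V_n\cap B_i\cap g_k^{-1}B_j$. Every cluster point of $(x_n)$ belongs to $K\cap U\cap g_k^{-1}B$.
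\end{proof}

\section{Mixing Sets and Li-Yorke Chaos} \label{S-chaos}

In this section and the next, $K$ is any closed set with at least two points which is mixing along a sequence $(g_k)$. Fix open sets $A_0,A_1\subseteq X$ which meet $K$ and are at distance $\delta>0$ from each other.

\begin{lemma} \label{L-perfect}
The set $K$ has no isolated points, and $g_k\to\infty$.
\end{lemma}
\begin{proof}
If $U$ is a nonempty relatively open subset of $K$, then for all large $k$ the set $g_kU$ meets both $A_0$ and $A_1$, and so $\diam(g_kU)\ge\delta$. Hence $U$ is not a singleton. Given $s\in\Gamma$, a choice of $U$ with $\diam(sU)<\delta$ shows that $g_k\neq s$ for all large $k$.
\end{proof}

\begin{theorem} \label{T-chaos}
There is a Cantor set $Z\subseteq K$ such that every map $f$ from a nonempty finite set $Y\subseteq Z$ to $K$ satisfies
$$\liminf_{\Gamma\ni s\to\infty}\ \max_{y\in Y}\rho(sy,f(y))=0.$$
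\end{theorem}
\begin{proof}
Starting from $U_\emptyset=K$, we choose for $m=1,2,\dots$ nonempty relatively open sets $U_\sigma\subseteq K$, $\sigma\in\{0,1\}^m$, such that
\begin{enumerate}
\item for each $\tau\in\{0,1\}^{m-1}$, the closures of $U_{\tau0}$ and $U_{\tau1}$ are disjoint subsets of $U_\tau$ of diameter at most $1/m$,
\item for each map $\varphi:\{0,1\}^m\to I_m(K)$ there is a $k\ge m$ with $g_kU_\sigma\subseteq B_{\varphi(\sigma)}$ for all $\sigma\in\{0,1\}^m$.
\end{enumerate}
We can arrange (1) because $K$ has no isolated points. Then we treat the finitely many maps $\varphi$ in turn: take $k\ge m$ so large that all the sets $U_\sigma\cap g_k^{-1}B_{\varphi(\sigma)}$ are nonempty, and replace each $U_\sigma$ by this intersection. Shrinking preserves whatever has already been arranged.

By (1), $Z=\bigcap_m\bigcup_{\sigma\in\{0,1\}^m}U_\sigma$ is a Cantor set. Given $Y$, $f$ and $\varepsilon>0$, choose for each $y\in Y$ a basic set $B_{j(y)}$ of diameter less than $\varepsilon$ containing $f(y)$. For all large $m$, every $j(y)$ is in $I_m(K)$, and the points of $Y$ lie in different sets $U_\sigma$ with $\sigma\in\{0,1\}^m$. So (2) gives a $k\ge m$ with $g_ky\in B_{j(y)}$, and hence $\rho(g_ky,f(y))<\varepsilon$, for all $y\in Y$. Since $g_k\to\infty$, the assertion follows.
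\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Li Yorke}]
Take $K$ from Theorem~\ref{T-mixing} and $Z$ from Theorem~\ref{T-chaos}. Let $x,y\in Z$ be distinct, and put $Y=\{x,y\}$. A constant map $f$ gives $\liminf_{s\to\infty}\rho(sx,sy)=0$, and the inclusion map gives $\limsup_{s\to\infty}\rho(sx,sy)\ge\rho(x,y)>0$.
\end{proof}

\begin{remark}
The argument also recovers the localized statement \cite[Theorem 3.4]{LR}, which the theorems above do not need. There one has a finite family of tuples, each consisting of at least two pairwise disjoint closed sets, with independence density $q>0$, and $Z$ is required to lie in the union of the entries of one tuple.

Under this hypothesis every $F$ has a subset $E$ with $|E|\ge q|F|$ such that, for the first two entries $C_1,C_2$ of some tuple, there is a point $x_\omega\in\bigcap_{s\in E}s^{-1}C_{\omega(s)}$ for each $\omega\in[2]^E$. Put $c=(q\log2)/2$. In Lemma~\ref{L-extremal}, maximize over subsets of $\{x_\omega:\omega\in[2]^E\}$, with cardinality in place of $N_F$. Part (2) is unchanged, and $|V|\ge2^{|E|}e^{-c|F|}\ge2^{q|F|/2}$. So the set $J$ of those $t\in E$ for which $tV$ meets both $C_1$ and $C_2$ has at least $q|F|/2$ elements. Use this $J$ in Lemma~\ref{L-return}, with $q/2$ on the right of \eqref{E-growth}. Along a subsequence on which the tuple is constant, the limit $K$ is contained in $C_1\cup C_2$ and meets both sets. Now Theorem~\ref{T-chaos} applies.
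\end{remark}

\section{Mixing Sets and Tameness} \label{S-tame}

In this section we check that $K$ carries an infinite independence set, which gives an $\ell^1$ basis by the familiar argument of Rosenthal \cite{Rosenthal}.

\begin{proof}[Proof of Theorem~\ref{T-tame}]
Take $K$ from Theorem~\ref{T-mixing}, and $A_0,A_1$ as in Section~\ref{S-chaos}. We choose distinct $s_1,s_2,\ldots\in\Gamma$ such that for every $m$ the sets
$$K\cap s_1^{-1}A_{\sigma(1)}\cap\dots\cap s_m^{-1}A_{\sigma(m)},\qquad\sigma\in\{0,1\}^m,$$
are all nonempty. Once this holds for some $m\ge0$, these are finitely many nonempty relatively open subsets of $K$, so $s_{m+1}=g_k$ works for any large enough $k$.

Take a continuous $f:X\to[-1,1]$ equal to $-1$ on $A_0$ and to $1$ on $A_1$. Given real numbers $a_1,\dots,a_m$, there is an $x\in K$ with $a_if(s_ix)=|a_i|$ for all $i\in[m]$. Therefore
$$\Big\|\sum_{i=1}^ma_i\,s_i^{-1}f\Big\|=\sum_{i=1}^m|a_i|.$$
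Thus for $H=\{s_i^{-1}:i\in\Nb\}$ the family $(sf)_{s\in H}$ is isometrically equivalent to the standard basis of $\ell^1(H)$.
\end{proof}

\end{document}
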